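\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bb{{\mathbf b}}
\def\bR{{\mathbf R}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bnull{{\mathbf 0}}
\def\rd{{\mathrm d}}
\def\re{{\mathrm e}}
\def\ri{{\mathrm i}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cZ{{\mathcal Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Hd}{H^1_{\rm div}}

\title[The stability threshold of the magnetic rHF model]{A short proof of the stability threshold for the reduced Hartree-Fock model with self-generated magnetic fields}
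\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gontier and Lahbabi, which expresses the critical fine structure constant of the magnetic reduced Hartree-Fock model in terms of zero-modes. Molecules and perfect crystals are treated together, and stability is deduced from one inequality on a ball containing a single nucleus. We work with the first order operator $\sigma\cdot(-\ri\nabla+\bA)$ and use the field energy to fix the length scale. The Lieb-Thirring, diamagnetic and Hoffmann-Ostenhof inequalities are not needed, nor is any analysis of simultaneous concentration at several nuclei.
\end{abstract}

\maketitle

\section{Introduction}

In the reduced Hartree-Fock (rHF) theory of molecules~\cite{Sol91} and crystals~\cite{CLL01}, the electrons repel each other only through their mean charge density. One can couple them to a classical magnetic field, add the energy of that field, and minimise over both (see~\cite{CG17,GL19}). Whether the resulting energy is bounded from below depends on the fine structure constant $\alpha$.

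This phenomenon was discovered by Fr\"ohlich, Lieb, Loss and Yau~\cite{FLL86,LL86,LY86}. Its origin is that the equation
\[
\sigma\cdot(-\ri\nabla+\bA)\psi=0
\]
has square integrable solutions with finite field energy. These {\em zero-modes} can be shrunk onto a nucleus at no cost in kinetic energy. For one electron and one nucleus, the exact threshold $\alpha_c$ was expressed in~\cite{FLL86} by a variational problem over zero-modes. Gontier and Lahbabi~\cite{GL19} found the corresponding formula in rHF theory, and showed that it holds for both molecules and crystals.

The purpose of this article is to give a simpler proof of their theorem. To our knowledge, the proof in~\cite{GL19} is the only one available. It localises a collapsing sequence of states and of vector potentials, rescales it by the total nuclear attraction, and extracts a limit at every nucleus. One then has to show that some limit is non-zero, distribute the field energy among the limits, and select one of them. Compactness rests on expanding the Pauli operator and controlling the Zeeman term by magnetic kinetic energy inequalities. The later two-dimensional one-electron result~\cite{ABL23} also relies on this expansion and on a non-vanishing argument. We make three changes.
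\begin{itemize}
\item {\em We never expand the Pauli operator.} Since $\bA\in L^6$, the term $\sigma\cdot\bA$ is an infinitesimal perturbation of $\sigma\cdot\nabla$. This gives the a priori bounds directly, and the zero-mode equation passes to the limit by duality.
\item {\em We separate the nuclei before taking any limit.} Written as $\int|\nabla\bA|^2$, the field energy can be restricted to disjoint balls. The lower bound then needs neither a cut-off of $\bA$ nor a partition of unity, and it is identical for molecules and crystals.
\item {\em We rescale by the field energy in the ball.} There is then a single weak limit, and semi-continuity alone contradicts the definition of $\alpha_c$. No separate argument is needed to show that the limit is non-zero.
\end{itemize}

Several ingredients are borrowed. Producing a zero-mode by rescaling a collapsing sequence is the idea of~\cite{FLL86}. Our trial state for instability is the one of~\cite{GL19}, which we estimate from one side only and put back in the Coulomb gauge. Keeping $\int|\nabla\bA|^2$ on a ball, and gauging away the mean of $\bA$ in order to apply Poincar\'e's inequality, is a device of Erd\H{o}s and Solovej~\cite[Sections 1 and 3]{ES10}, who use it for small $\alpha$. Bounding $\sigma\cdot\bA\psi$ by H\"older's and Sobolev's inequalities is standard (see for instance~\cite{Kie19,ABL23}), and so is weak-$*$ compactness of density matrices. Apart from standard analysis, we only quote the existence of one zero-mode~\cite{LY86}, which makes $\alpha_c$ finite. The further results of~\cite{GL19}, on minimisers and on bounds uniform in the number of electrons, are neither used nor reproved.

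Section~\ref{sec:results} contains the model, the theorem and the inequality on a ball. We derive the theorem from this inequality in Section~\ref{sec:theorem}, and prove the inequality in Section~\ref{sec:local}.

\section{Notation and main results}\label{sec:results}

\subsection{The magnetic rHF model for finite and periodic systems}

Let $\cP$ be the set of self-adjoint operators $0\le\gamma\le1$ on $L^2(\R^3,\C^2)$. With $\sigma$ the vector of Pauli matrices, we set
\[
\cD_\bA:=\sigma\cdot(-\ri\nabla+\bA),\qquad \bB:=\curl\bA .
\]
Every $\gamma\in\cP$ is a strongly convergent sum $\sum_k|\psi_k\rangle\langle\psi_k|$. For instance, one can take the {\em orbitals} $\psi_k=\gamma^{1/2}e_k$, where $(e_k)$ is an orthonormal basis. The densities of $\gamma$ and of $\cD_\bA\gamma\cD_\bA$ are
\[
\rho_\gamma=\sum_k|\psi_k|^2,\qquad \tau_{\gamma,\bA}=\sum_k|\cD_\bA\psi_k|^2,
\]
and do not depend on the decomposition. Derivatives are taken in the sense of distributions, and the kinetic energy is $+\infty$ unless all the $\cD_\bA\psi_k$ are in $L^2_{\rm loc}$. We use a common notation for the two kinds of systems.
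\begin{itemize}
\item For a {\em molecule}, $\cR:=\{\bnull\}$, $\Gamma:=\R^3$, $G(\bx):=|\bx|^{-1}$, and $\cA$ is the space
\[
\Hd:=\left\{\bA\in L^6(\R^3,\R^3),\ \bB\in L^2,\ \dv\bA=0\right\}.
\]
\item For a {\em crystal}, $\cR$ is a lattice with Wigner-Seitz cell $\Gamma$, and $G$ is the periodic solution with mean zero of $-\Delta G=4\pi(\sum_{\bR\in\cR}\delta_\bR-|\Gamma|^{-1})$. The space $\cA$ consists of the periodic divergence-free $\bA\in H^1_{\rm loc}(\R^3,\R^3)$ with mean zero.
\end{itemize}
In both cases, $G-\dist(\cdot,\cR)^{-1}$ is bounded. Moreover, by Plancherel's identity and Sobolev's inequality (see~\cite{FLL86} for $\Hd$), all $\bA\in\cA$ satisfy
\begin{equation}\label{eq:field}
\int_\Gamma\bB^2=\int_\Gamma|\nabla\bA|^2,\qquad \|\bA\|_{L^6(\Gamma)}\le C\|\bB\|_{L^2(\Gamma)} .
\end{equation}

The nuclei have charges $z_1,\dots,z_M>0$ and fixed positions $\bR_1,\dots,\bR_M$, distinct modulo $\cR$. We put $V:=-\sum_jz_jG(\cdot-\bR_j)$ and $z:=\max_jz_j$. Given $N>0$, let $\cP^N$ be the set of $\gamma\in\cP$ which commute with $\cR$-translations and satisfy $\int_\Gamma\rho_\gamma=N$. The energy (per cell, for a crystal) is
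\[
\cE_\alpha(\gamma,\bA):=\frac12\int_\Gamma\tau_{\gamma,\bA}+\int_\Gamma V\rho_\gamma+\frac12D_\cR(\rho_\gamma,\rho_\gamma)+\kappa_\alpha\int_\Gamma\bB^2,
\qquad \kappa_\alpha:=\frac1{8\pi\alpha^2},
\]
where $D_\cR(\rho,\rho):=\iint_{\Gamma^2}G(\bx-\by)\rho(\bx)\rho(\by)\,\rd\bx\,\rd\by$. It is $+\infty$ by convention if the first term is infinite. We study
\[
\boxed{I(\alpha):=\inf\left\{\cE_\alpha(\gamma,\bA),\ \gamma\in\cP^N,\ \bA\in\cA\right\}.}
\]
The value $\alpha=0$ stands for the non-magnetic model, in which $\bA=\bnull$.

\subsection{Main results}

For one nucleus of charge $z$ in the whole space, the kinetic and Coulomb terms are
\[
T(\gamma,\bA):=\int_{\R^3}\tau_{\gamma,\bA},\qquad
U(\rho):=\frac12D(\rho,\rho)-z\int_{\R^3}\frac{\rho(\bx)}{|\bx|}\,\rd\bx,
\]
where $D:=D_{\{\bnull\}}$ is the usual Coulomb form. Following~\cite{GL19}, let $\cZ$ be the set of $(\gamma,\bA)\in\cP\times\Hd$ with $\Ran\gamma\subset\Ker\cD_\bA$, and
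\[
\boxed{\beta=\beta(z,N):=\inf\left\{U(\rho_\gamma),\ (\gamma,\bA)\in\cZ,\ \int_{\R^3}\bB^2=1,\ \Tr\gamma\le N\right\}.}
\]

\begin{theorem}[Stability and instability for molecules and crystals]\label{th:main}
We have $-\infty<\beta<0$. Set $\alpha_c(z,N):=(-8\pi\beta)^{-1/2}$. In both the finite and the periodic case, the following holds.
\begin{itemize}
\item If $0\le\alpha<\alpha_c(z,N)$, then $I(\alpha)$ is finite. On this interval, $I$ is continuous, and it is a concave non-decreasing function of $\alpha^{-2}$.
\item If $\alpha>\alpha_c(z,N)$, then $I(\alpha)=-\infty$.
\end{itemize}
\end{theorem}

This is the content of~\cite[Theorems 1 and 6]{GL19}. Crystals are assumed there to be neutral, which plays no role here. Note that $\alpha<\alpha_c$ means $\kappa_\alpha>-\beta$. Stability will follow from the next statement, in which only one nucleus appears.

\begin{proposition}[Stability in a ball]\label{prop:local}
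Let $\Omega$ be a ball centred at the origin, let $\varepsilon>0$ and let $\kappa>-\beta$. There is a constant $C$ such that
\begin{equation}\label{eq:local}
\varepsilon\,T(\gamma,\bA)+U(\rho_\gamma)+\kappa\int_\Omega|\nabla\bA|^2\ge-C
\end{equation}
for all divergence-free $\bA\in H^1(\Omega,\R^3)$ and all $\gamma\in\cP$ with $\Tr\gamma\le N$, $\rho_\gamma=0$ outside $\Omega$, and $T(\gamma,\bA)<\infty$.
\end{proposition}

No boundary condition is imposed on $\bA$. Its values outside $\Omega$ do not affect $T(\gamma,\bA)$, and we extend it by zero to an element of $L^6(\R^3)$.

\section{Proof of Theorem~\ref{th:main}: finite and periodic systems}\label{sec:theorem}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The constants $C$ may change from line to line.

\subsection*{Step 1. First properties of the energy and of $\beta$}
Our a priori bounds come from the following lemma, in which $K(\gamma):=\Tr(-\Delta\gamma)=\sum_k\|\nabla\psi_k\|_2^2$.

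\begin{lemma}\label{lem:apriori}
Let $\bA\in L^6(\R^3,\R^3)$. Then $\cD_\bA$ is self-adjoint on $H^1$, with core $C_c^\infty$. If $\gamma\in\cP$ is trace class and $T(\gamma,\bA)<\infty$, then
\[
\sqrt{K(\gamma)}\le2\sqrt{T(\gamma,\bA)}+C\|\bA\|_6^2\sqrt{\Tr\gamma},
\qquad
\big\|\rho_\gamma*|\cdot|^{-1}\big\|_\infty\le2\sqrt{K(\gamma)\Tr\gamma},
\]
with a universal constant $C$.
\end{lemma}

\begin{proof}
For $\psi\in H^1$, we have $\|\cD_\bnull\psi\|_2=\|\nabla\psi\|_2$. H\"older's and Sobolev's inequalities give
\begin{equation}\label{eq:holder}
\begin{split}
\|\sigma\cdot\bA\psi\|_2\le\|\bA\|_6\|\psi\|_3&\le C\|\bA\|_6\|\psi\|_2^{1/2}\|\nabla\psi\|_2^{1/2}\\
&\le\tfrac12\|\nabla\psi\|_2+C\|\bA\|_6^2\|\psi\|_2 .
\end{split}
\end{equation}
The first claim follows by the Kato-Rellich theorem. In particular, the orbitals of $\gamma$ are in $H^1$, and~\eqref{eq:holder} yields $\|\nabla\psi_k\|_2\le2\|\cD_\bA\psi_k\|_2+C\|\bA\|_6^2\|\psi_k\|_2$. Taking $\ell^2$ norms in $k$ gives the first bound. For the second, we sum over $k$ the inequality $\int|\psi_k|^2|\cdot-\by|^{-1}\le2\|\psi_k\|_2\|\nabla\psi_k\|_2$, a consequence of Hardy's inequality.
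\end{proof}

\noindent\underline{Invariances.} For real $\phi$ with $\nabla\phi\in L^6_{\rm loc}$, the gauge transformation $(\gamma,\bA)\mapsto(\re^{\ri\phi}\gamma\re^{-\ri\phi},\bA-\nabla\phi)$ preserves $\rho$, $\tau$ and $\bB$. The dilation
\begin{equation}\label{eq:dilation}
\gamma_\lambda(\bx,\by):=\lambda^3\gamma(\lambda\bx,\lambda\by),\qquad\bA_\lambda(\bx):=\lambda\bA(\lambda\bx)
\end{equation}
preserves $\cP$, $\cZ$ and the trace. It multiplies $T$ by $\lambda^2$, and each of $U$, $\|\bB\|_2^2$, $\|\nabla\bA\|_2^2$ and $\|\bA\|_6^2$ by $\lambda$.

\medskip
\noindent\underline{The constant $\beta$.} Since $T=0$ on $\cZ$, Lemma~\ref{lem:apriori} and~\eqref{eq:field} give $\beta\ge-CzN$. By~\cite{LY86}, there exist $\bA\in\Hd$ and $\psi\in H^1$ with $\|\psi\|_2=1$ and $\cD_\bA\psi=0$. As $\Ker\cD_\bnull=\{0\}$, we have $\bB\ne\bnull$, and we dilate so that $\|\bB\|_2=1$. For small $t>0$, the state $t|\psi\rangle\langle\psi|$ is admissible and $U(t|\psi|^2)<0$. Thus $-\infty<\beta<0$. It follows that
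\begin{equation}\label{eq:beta}
U(\rho_\gamma)\ge\beta\quad\text{for all }(\gamma,\bA)\in\cZ\text{ with }\Tr\gamma\le N\text{ and }\|\bB\|_2\le1 .
\end{equation}
Indeed, if $\bB\neq\bnull$, a dilation gives $U(\rho_\gamma)\ge\beta\|\bB\|_2^2\ge\beta$, while $\bB=\bnull$ forces $\gamma=0$.

\medskip
\noindent\underline{Balls around the nuclei.} Pick a point $\bR_0$ which is not a nucleus modulo $\cR$. Choose $r>0$ so that the points $\bR_j+\bR$, for $0\le j\le M$ and $\bR\in\cR$, are at least $4r$ apart, and let $\Omega_j$ be the ball of centre $\bR_j$ and radius $r$. These balls are disjoint and lie in a common fundamental domain of $\cR$, which can replace $\Gamma$ in all integrals. We fix $\chi\in C_c^\infty(\{|\bx|<r\})$ with $0\le\chi\le1$ and $\chi=1$ for $|\bx|\le r/2$.

In Steps 2 and 3, we replace $G$ by $\dist(\cdot,\cR)^{-1}$. Since $\int_\Gamma\rho_\gamma=N$, this changes the energy by a uniformly bounded amount. We then have $G\ge0$, and $G(\bx)=|\bx|^{-1}$ for $|\bx|\le2r$.

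\subsection*{Step 2. Instability for $\alpha>\alpha_c$}
We may assume that $z_1=z$ and $\bR_1=\bnull$. As $\kappa_\alpha<-\beta$, there is $(\gamma,\bA)\in\cZ$ with $\Tr\gamma\le N$, $\|\bB\|_2=1$ and $U(\rho_\gamma)+\kappa_\alpha<0$. Fix $\omega\in\cP$ of finite rank and trace $N$, with range in $C_c^\infty(\Omega_0,\C^2)$, and put $\eta:=\chi(2\,\cdot)$. Let $\gamma'$ and $\bA'$ be the sums of the $\cR$-translates of
\[
\eta\gamma_\lambda\eta+t_\lambda\omega\qquad\text{and}\qquad\chi\bA_\lambda,
\]
where $t_\lambda\in[0,1]$ makes the trace of the first operator equal to $N$. The pieces of $\gamma'$ live in disjoint balls, so $\gamma'\in\cP^N$.

We have $\bA'=\bA_\lambda$ on the support of $\eta$, and $\bA'=\bnull$ on $\Omega_0$. Hence $\cD_{\bA'}(\eta\psi)=-\ri(\sigma\cdot\nabla\eta)\psi$ for every orbital $\psi$ of $\gamma_\lambda$, and
\[
\int_\Gamma\tau_{\gamma',\bA'}\le N\|\nabla\eta\|_\infty^2+K(\omega).
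\]
Among the attractive terms, we keep only the one between $\eta^2\rho_{\gamma_\lambda}$ and the first nucleus. Since $G*\rho_\omega$ and $(1-\eta^2)/|\bx|$ are bounded, and $\eta^2\le1$,
\[
\int_\Gamma V\rho_{\gamma'}+\frac12D_\cR(\rho_{\gamma'},\rho_{\gamma'})\le U(\eta^2\rho_{\gamma_\lambda})+C\le U(\rho_{\gamma_\lambda})+C=\lambda U(\rho_\gamma)+C.
\]
Finally, $\curl(\chi\bA_\lambda)=\chi\curl\bA_\lambda+\nabla\chi\wedge\bA_\lambda$, so that, as $\lambda\to\infty$,
\[
\|\curl\bA'\|_{L^2(\Gamma)}\le\sqrt\lambda\left(1+\|\nabla\chi\|_3\|\bA\|_{L^6(|\bx|\ge\lambda r/2)}\right)=\sqrt\lambda\,(1+o(1)).
\]
Therefore $\cE_\alpha(\gamma',\bA')\le\lambda\,(U(\rho_\gamma)+\kappa_\alpha+o(1))\to-\infty$.

The potential $\bA'$ need not be in $\cA$, but its Helmholtz decomposition provides a real $\phi\in H^2_{\rm loc}$ with $\bA'-\nabla\phi\in\cA$. For a crystal, $\phi$ is a periodic function plus a linear one, so $\re^{\ri\phi}\gamma'\re^{-\ri\phi}$ still commutes with $\cR$-translations. The gauge transformed pair is thus admissible and has the same energy. Hence $I(\alpha)=-\infty$.

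\subsection*{Step 3. Stability for $\alpha<\alpha_c$}
Let $(\gamma,\bA)\in\cP^N\times\cA$ have finite kinetic energy. For $1\le j\le M$, set $\chi_j:=\chi(\cdot-\bR_j)$ and $\gamma_j:=\chi_j\gamma\chi_j\in\cP$. This operator has density $\rho_j=\chi_j^2\rho_\gamma$ and trace at most $N$. With $C$ independent of $(\gamma,\bA)$, we have
\begin{align*}
\sum_jT(\gamma_j,\bA)&\le2\int_\Gamma\tau_{\gamma,\bA}+C, &
\sum_j\int_{\Omega_j}|\nabla\bA|^2&\le\int_\Gamma\bB^2,\\
-z\sum_j\int_{\R^3}\frac{\rho_j}{|\cdot-\bR_j|}&\le\int_\Gamma V\rho_\gamma+C, &
\sum_jD(\rho_j,\rho_j)&\le D_\cR(\rho_\gamma,\rho_\gamma).
\end{align*}
The kinetic bound follows from $|\cD_\bA(\chi_j\psi)|^2\le2\chi_j^2|\cD_\bA\psi|^2+2|\nabla\chi_j|^2|\psi|^2$, and the field bound from~\eqref{eq:field}. For the attraction, we used $z_j\le z$, and $G\le2/r$ at distance at least $r/2$ from $\cR$. For the repulsion, we kept only the regions $\Omega_j\times\Omega_j$.

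We apply Proposition~\ref{prop:local} with $\varepsilon=1/8$ to each $(\gamma_j,\bA|_{\Omega_j})$, translated to the origin, and sum over $j$. For every $\kappa>-\beta$ and every $\alpha>0$, this gives
\begin{equation}\label{eq:coercive}
\cE_\alpha(\gamma,\bA)\ge\frac14\int_\Gamma\tau_{\gamma,\bA}+(\kappa_\alpha-\kappa)\int_\Gamma\bB^2-C_\kappa .
\end{equation}
If $0<\alpha<\alpha_c$, we take $\kappa=\kappa_\alpha$ and obtain $-\infty<I(\alpha)\le I(0)<\infty$.

\subsection*{Step 4. Dependence on $\alpha$}
As an infimum of non-decreasing affine functions of $\alpha^{-2}$, the energy $I$ is concave and non-decreasing in this variable. Being finite, it is continuous for $0<\alpha<\alpha_c$.

Only continuity at $\alpha=0$ is left. Let $\alpha$ be small and $\cE_\alpha(\gamma,\bA)\le I(0)+1$. By~\eqref{eq:field} and~\eqref{eq:coercive} with a fixed $\kappa$, we have $\int_\Gamma\tau_{\gamma,\bA}\le C$ and $\|\bA\|_{L^6(\Gamma)}\le C\alpha$. Let $0\le\zeta\le1$ be smooth and equal to $1$ on $\Gamma$, with compact support in the case of a crystal. Lemma~\ref{lem:apriori}, applied with $\bA$ restricted to the support of $\zeta$, bounds $K(\zeta\gamma\zeta)$. The first line of~\eqref{eq:holder} then gives $\int_\Gamma|\bA|^2\rho_\gamma\le C\alpha^2$. By the triangle inequality, $\int_\Gamma\tau_{\gamma,\bnull}\le\int_\Gamma\tau_{\gamma,\bA}+C\alpha$, whence $I(0)\le\cE_\alpha(\gamma,\bA)+C\alpha$. So $I(0)-C\alpha\le I(\alpha)\le I(0)$, which completes the proof. \qed

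\begin{remark}
The threshold is unchanged if one allows periodic fields with non-zero mean, a case left aside in~\cite{GL19}. Take $\bA=\frac12\bb\wedge\bx+\bA_0$ with $\bb\in\R^3$ and $\bA_0\in\cA$, and any $\gamma\in\cP$ such that $\rho_\gamma$ and $\tau_{\gamma,\bA}$ are periodic and $\int_\Gamma\rho_\gamma=N$. Then $\dv\bA=0$ and $\int_\Gamma|\nabla\bA|^2=\int_\Gamma\bB^2-\frac12|\Gamma||\bb|^2$, so Step 3 applies as it stands, uniformly in $\bb$. The trial states of Step 2 remain admissible.
\end{remark}

\section{Proof of Proposition~\ref{prop:local}: stability in a ball}\label{sec:local}

From the previous section, we use only Step 1. Suppose that the left-hand side of~\eqref{eq:local} takes values $F_n\to-\infty$ along a sequence $(\widetilde\gamma_n,\widetilde\bA_n)$. We construct a zero-mode which violates~\eqref{eq:beta}.

\medskip
\noindent\underline{Choice of the scale.} Set
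\[
\lambda_n:=\int_\Omega|\nabla\widetilde\bA_n|^2,\qquad T_n:=T(\widetilde\gamma_n,\widetilde\bA_n).
\]
After a gauge transformation on $\Omega$ with linear $\phi$, we may assume that $\int_\Omega\widetilde\bA_n=\bnull$. The Poincar\'e-Sobolev inequality then reads $\|\widetilde\bA_n\|_6^2\le C\lambda_n$. By Lemma~\ref{lem:apriori},
\[
F_n\ge\varepsilon T_n-C\sqrt{T_n}-C\lambda_n\ge\frac\varepsilon2T_n-C-C\lambda_n .
\]
Hence $\lambda_n\to\infty$ and $T_n=O(\lambda_n)$. Let $(\gamma_n,\bA_n)$ be the dilation~\eqref{eq:dilation} of $(\widetilde\gamma_n,\widetilde\bA_n)$ with parameter $1/\lambda_n$, and let $\rho_n:=\rho_{\gamma_n}$. For large $n$ we have $F_n\le0$, and therefore
\begin{equation}\label{eq:rescaled}
\int_{\lambda_n\Omega}|\nabla\bA_n|^2=1,\qquad\|\bA_n\|_6\le C,\qquad T(\gamma_n,\bA_n)\le\frac C{\lambda_n},\qquad U(\rho_n)\le-\kappa .
\end{equation}
By Lemma~\ref{lem:apriori} again, $K(\gamma_n)$ is bounded.

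\medskip
\noindent\underline{Weak limits.} We pass to a subsequence along which $\bA_n\rightharpoonup\bA$ in $L^6(\R^3)$. Any fixed ball is eventually contained in $\lambda_n\Omega$. On such a ball, the convergence is thus weak in $H^1$, and strong in $L^2$ by Rellich's theorem. So $\dv\bA=0$ and $\|\nabla\bA\|_2\le1$, that is, $\bA\in\Hd$ and $\|\bB\|_2\le1$.

Let $S:=(1-\Delta)^{1/2}$. The operators $S\gamma_nS$ are bounded in the trace class, which is the dual of the space of compact operators. Along a further subsequence they have a weak-$*$ limit, which we write as $S\gamma S$. In particular $K(\gamma)<\infty$, and
\begin{equation}\label{eq:weak}
\Tr(W\gamma_n)\to\Tr(W\gamma)\quad\text{whenever }S^{-1}WS^{-1}\text{ is compact}.
\end{equation}
Taking $W$ of finite rank shows that $\gamma_n\to\gamma$ in the weak operator topology, that $\gamma\in\cP$, and that $\Tr\gamma\le N$. One may also take for $W$ any function in $L^2+L^4$. Indeed, compactness holds for $W\in C_c^\infty$ by Rellich's theorem, and $\|S^{-1}WS^{-1}\|\le C\|W\|_p$ for $p=2,4$ by Sobolev's inequality.

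\medskip
\noindent\underline{The limit is a zero-mode.} Let $f\in C_c^\infty(\R^3,\C^2)$. Then $\cD_{\bA_n}f\to\cD_\bA f$ strongly in $L^2$. Denoting by $\psi_{n,k}$ the orbitals of $\gamma_n$, we get
\begin{align*}
\langle\cD_\bA f,\gamma\,\cD_\bA f\rangle&=\lim_n\,\langle\cD_{\bA_n}f,\gamma_n\cD_{\bA_n}f\rangle\\
&=\lim_n\sum_k|\langle f,\cD_{\bA_n}\psi_{n,k}\rangle|^2\le\|f\|_2^2\,\lim_nT(\gamma_n,\bA_n)=0 .
\end{align*}
So $\gamma\cD_\bA f=0$ for all such $f$, and $\Ran\gamma\subset(\cD_\bA C_c^\infty)^\perp=\Ker\cD_\bA$ by Lemma~\ref{lem:apriori}. Thus $(\gamma,\bA)\in\cZ$.

\medskip
\noindent\underline{Conclusion.} Since $|\cdot|^{-1}\in L^2+L^4$ and $\rho_\gamma\in L^1$, the potential $W:=\rho_\gamma*|\cdot|^{-1}-z|\cdot|^{-1}$ is in $L^2+L^4$. Expanding the quadratic functional $U$ around $\rho_\gamma$ gives
\[
U(\rho_n)=U(\rho_\gamma)+\int_{\R^3}W(\rho_n-\rho_\gamma)+\frac12D(\rho_n-\rho_\gamma,\rho_n-\rho_\gamma),
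\]
where all terms are finite by Lemma~\ref{lem:apriori}. The middle term tends to zero by~\eqref{eq:weak}, and the last one is non-negative. With~\eqref{eq:beta} and~\eqref{eq:rescaled}, we arrive at
\[
\beta\le U(\rho_\gamma)\le\liminf_nU(\rho_n)\le-\kappa,
\]
which contradicts $\kappa>-\beta$. \qed

\end{document}
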